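# The Ziff–Gulari–Barshad model with slow reaction: coverage process and reactive phase in dimensions three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Ziff–Gulari–Barshad model of catalysis on $\mathbb Z^d$, with nearest-neighbour rules and no stirring, when reaction is slow compared with adsorption. We first project the process onto the saturated configurations and derive a reaction–diffusion equation for the coverage. We then prove that, for every $d\ge3$, the two species coexist on an interval of adsorption rates. We locate both ends of this interval to first order and show that the surface is poisoned on either side. This solves Durrett's coexistence problem for the model in all dimensions $d\geq 3$. The planar case remains open, and we show that there the interval vanishes at this order.

## 1 Introduction

The voter model and the Ziff–Gulari–Barshad (ZGB) model are both lattice systems with two absorbing states, but they are understood to very different degrees. In this paper we use the first to obtain the phase diagram of the second.

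The ZGB model [ZGB86] describes the oxidation of carbon monoxide on a catalyst. A CO molecule lands on one vacant site, an oxygen molecule needs two adjacent ones, and neighbouring CO and O react and leave. A surface covered by a single species is *poisoned*. As the supply of CO grows, simulations show oxygen poisoning, then a *reactive* phase in which both species persist, and then CO poisoning. The first transition appears continuous and the second discontinuous.

Poisoning is known for sufficiently unbalanced rates [GS90, DS94]. The existence of the reactive phase is Problem 5 in Durrett's Wald lecture [Dur09]. It has been proved for two modified models: Bramson and Neuhauser [BN92] replace oxygen by a large polymer, and Durrett and Swindle [DS94] add fast stirring. To our knowledge, it has not been proved for the original rules in any dimension. One difficulty is that the process is not attractive in the natural order and has no known dual.

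Our starting point is the analysis of logistic branching processes by Dai Pra and Kern [DK25], which builds on Katzenberger [Kat91]. There, strong competition holds the population near carrying capacity. Composing the process with the projection along the fast dynamics removes the large drift, and the curvature of this projection turns a difference in offspring variances into selection.

We apply this idea with the saturated surface in the role of carrying capacity. When the adsorption rates are balanced, the projected process is neutral to leading order: it is the voter model. However, two groups of vacancies that touch are refilled differently from two that are apart. This failure of additivity plays the part of the curvature. It produces a frequency-dependent selection, which creates the reactive phase.

We prove three results. The first identifies the macroscopic coverage for $d\ge3$. The second gives the phase diagram for $d\ge3$ and a small, fixed reaction rate $r$, including a reactive interval with length of order $r$. The third shows that in the plane this length is $o(r)$.

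The degeneration into a biased voter model as $r\to0$ is known in physics, where the fate of the planar reactive phase has been debated [CTR90, ER94]. The route from perturbed voter models to reaction–diffusion equations, and from there to coexistence and extinction, is due to Cox, Durrett and Perkins [CDP13]; see [HD18] for a model with a short-lived auxiliary state. The theorems of [CDP13] concern two-state spin systems, so we give direct proofs. We also use the block method [Dur95] and weighted supermartingales in the manner of [GS90].

Two questions remain. The problem in [Dur09] is posed on the square lattice, and we do not decide whether a reactive phase exists there. Also, we obtain the continuous and the discontinuous transition only after letting $r\to0$, and not at a fixed $r$.

Section 2 contains the model and the results. Section 3 constructs the projection, and Section 4 studies the resulting reaction term. The coverage process is treated in Section 5, the reactive phase in Section 6, and poisoning in Section 7.

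## 2 Model and main results

Each site of $\mathbb Z^d$ is in state $+1$ (CO), $-1$ (O) or $0$ (vacant). The transitions are

$$0\to +\ \text{ at rate } p \text{ per site},\qquad 00\to --\ \text{ at rate } 2\text{ per edge},\qquad +-\to 00\ \text{ at rate } r\text{ per edge}.$$

The value $2$ only fixes the unit of time. We speed time up by $1/r$, so that the process $(\xi_t)$ has generator

$$\mathcal L=r^{-1}\mathcal A+\mathcal R,$$

where $\mathcal A$ performs the adsorptions and $\mathcal R$ performs the reactions at rate one.

We construct the process from independent Poisson marks: CO marks on sites, and oxygen and reaction marks on edges. A mark is ignored if its transition is impossible. Counting paths shows that a given site is joined to distance $j$ within time $t$, by a time-ordered chain of edge marks, with probability at most

$$\big(Ct/(rj)\big)^j.\tag{2.1}$$

A configuration is *saturated* if it has no vacancy. We say that *poisoning occurs* if, from every initial configuration, $\xi_t$ converges in probability, in the product topology, to a random element of $\{+\mathbf 1,-\mathbf 1\}$. A stationary law is *reactive* if it has almost surely infinitely many sites of each species.

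An isolated vacant edge becomes $++$ with probability $p/(p+1)$ and $--$ otherwise. The balanced value is therefore $p=1$, and we write

$$p=1+\beta r.$$

Let $\pi$ be the return probability of simple random walk. Let $\mathcal P_j$ be the set of self-avoiding nearest-neighbour paths with $j$ sites that start at the origin. For $A\in\mathcal P_j$, let $K(A)$ be the probability that independent continuous-time simple random walks from the sites of $A$ never meet. For a path with four sites, put $\omega=1/3$ if its ends are adjacent and $\omega=9/35$ otherwise. Define

$$c_3=\frac3{56}\sum_{A\in\mathcal P_3}K(A),\qquad c_4=\frac14\sum_{A\in\mathcal P_4}\omega(A)K(A),$$

$$F(m)=(1-m^2)\big(b+c_3m-c_4(1-m^2)\big),\qquad b=\tfrac d2(1-\pi)(\beta-\beta_0).$$

The constant $\beta_0=\beta_0(d)$ is specified in the proof of Lemma 4.1. The limiting equation is

$$\partial_tu=\tfrac12\Delta u+F(u).\tag{2.2}$$

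We identify $\xi$ with the function $x\mapsto\xi(\lfloor x/\sqrt r\rfloor)$ on $\mathbb R^d$. Lengths in this variable are called *macroscopic*, and macroscopic time $T$ means time $T/r$. We write $\underline\xi$ and $\overline\xi$ for $\xi$ with all vacancies replaced by $-1$ and $+1$, respectively. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(r^N)$ for every $N$, uniformly in the initial configuration.

**Theorem 1** (Coverage process). *Let $d\ge3$, let $r\to0$, and let $\beta$ converge to a finite limit, which we use to define $F$. Let $\underline u$ and $\overline u$ solve (2.2) from $\underline\xi_0$ and $\overline\xi_0$. For $T,\delta>0$ and a cube $Q\subset\mathbb R^d$, we have w.o.p., uniformly in the position of $Q$,*

$$\int_Q\underline u_T-\delta\le\int_Q\underline\xi_{T/r}\le\int_Q\overline\xi_{T/r}\le\int_Q\overline u_T+\delta.$$

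Our main result concerns the long-time behaviour at fixed $r$.

**Theorem 2** (Phase diagram). *Let $d\ge3$. There are $\beta_1<\beta_2$ such that, for every $\delta>0$ and all sufficiently small $r$, the following hold.*

1. *If $1/2\le p\le1+(\beta_1-\delta)r$, poisoning occurs, and the limit from the empty lattice is $-\mathbf 1$.*
2. *If $1+(\beta_1+\delta)r\le p\le1+(\beta_2-\delta)r$, there is a translation-invariant reactive law. Every such law $\nu$ satisfies*
$$\Big|\nu(\xi(0)=\pm1)-\frac{1\pm m_*}2\Big|\le\delta,\qquad m_*=-\frac{c_3+\sqrt{c_3^2+4c_4(c_4-b)}}{2c_4}.\tag{2.3}$$
3. *If $1+(\beta_2+\delta)r\le p\le2$, poisoning occurs, and the limit from the empty lattice is $+\mathbf 1$.*

The value $\beta_1$ corresponds to $b=c_3$, where $m_*=-1$, so the limiting CO coverage leaves zero continuously. The value $\beta_2$ is determined by $\int_{m_*}^1F=0$. There the limiting oxygen coverage drops from more than $1/2$ to zero.

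**Theorem 3** (The plane). *Let $d=2$. There is $\beta_*$ such that, for every $\delta>0$ and all sufficiently small $r$, poisoning occurs for all $p\in[1/2,2]$ with $|\beta-\beta_*|\ge\delta$.*

Except in Lemmas 3.1, 6.1 and 7.1, we assume from now on that $r\to0$ and that $\beta$ converges. Uniformity over compact sets of $\beta$ then follows by taking subsequences. We write $\langle f,g\rangle=\sum_xf(x)g(x)$. On the lattice, $\Delta$ is the nearest-neighbour Laplacian and $P_t=e^{t\Delta/2}$.

## 3 Projection onto the saturated surface

In this section we show that the projected process is a voter model to first order, and we compute the correction. We begin with the distance from saturation.

An edge $xy$ is *discordant* if $\xi(x)\xi(y)=-1$, and $D_{xy}$ is the indicator of this event. Let $v_0(x)$ count the discordant edges meeting the $\ell^1$-ball of radius $10$ around $x$. For $n=1,2,3$, let $v_n(x)$ count the sets of $n$ pairwise non-adjacent vacant sites in this ball.

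**Lemma 3.1.** For $p\in[1/2,2]$ and $n=1,2,3$,

$$\mathbb E v_n(x,\xi_t)\le Ce^{-t/4r}v_1(x,\xi_0)+Cr^{n-1}\int_0^te^{-(t-s)/4r}\,\mathbb Ev_0(x,\xi_s)\,ds.$$

*Proof.* Each vacancy is filled at rate at least $1/2r$. A reaction supplies at most one site of a pairwise non-adjacent set. Hence $\mathcal Lv_n\le-v_n/2r+Cv_{n-1}$. We integrate these inequalities successively and use $v_n\le Cv_1$. ∎

A *cluster* is a connected component of vacant sites. Given $\xi$, fill each cluster with at most four sites by running $\mathcal A$, and fill all larger clusters with $+1$. For a local function $f$ of saturated configurations, let $\Pi f(\xi)$ be the expectation of $f$ at the result. This local function is our analogue of Katzenberger's projection.

We have $\mathcal A\Pi f=0$ unless some site $x$ in the support of $f$ lies in a cluster of at least five sites. In that case $v_3(x)\ge1$, because the lattice is bipartite.

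Let $\mathcal G$ generate the voter model in which each site copies each neighbour at rate $1/2$. Fix a sign $\sigma$, and put $\chi(x)=\mathbb 1\{\xi(x)\ne\sigma\}$ and $\chi_A=\prod_{x\in A}\chi(x)$. On saturated configurations we have the duality $e^{t\mathcal G}\chi_A=\mathbb E\chi_{A_t}$, where $A_t$ is a system of coalescing walks with semigroup $P_t$, started from $A$.

**Lemma 3.2.** Put $\mathcal E=rv_0+v_1+r^{-1}v_3$. With $C$ depending on $A$ only through $|A|$,

$$|\mathcal L\Pi\chi_A-\Pi\mathcal G\chi_A|\le C\sum_{x\in A}\mathcal E(x),\tag{3.1}$$

$$\big|\mathbb E\,\Pi\chi_A(\xi_t)-\mathbb E\chi_{A_t}(\xi_0)\big|\le C\sum_{x\in A}\Big(P_tv_1(x,\xi_0)+\int_0^t\mathbb E\,P_{t-s}\mathcal E(x,\xi_s)\,ds\Big).\tag{3.2}$$

*Proof.* Adsorption contributes the term $r^{-1}v_3$. The functions $\mathcal R\Pi\chi_A$ and $\Pi\mathcal G\chi_A$ are bounded, so we may assume that $v_1=0$ on $A$. A reaction meeting $A$ then creates an isolated vacant edge. This edge is refilled as $++$ or $--$, each with probability $1/2+O(r)$, and these are the voter transitions. This gives (3.1).

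For (3.2), take the walks independent of $\xi$ and differentiate $s\mapsto\mathbb E\,\Pi\chi_{A_{t-s}}(\xi_s)$. Removing $\Pi$ at time zero costs the first term. ∎

We turn to the correction. For a small cluster $S$, let $h(S)$ be the expected sum of its spins after filling, at $p=1$. Then $h=1$ for a single site and $h=0$ for an edge. Conditioning on the first adsorption gives

$$h(\text{3-site path})=\frac{2\cdot1+3-4\cdot1}{7}=\frac17,$$

$$h(\text{4-site path})=\frac{2\cdot\frac87+2\cdot2-4\cdot2+2\cdot0}{10}=-\frac6{35},\qquad h(\text{square})=\frac{4\cdot\frac87-8\cdot2}{12}=-\frac{20}{21}.$$

For a cluster with $|S|\le2$, set

$$\gamma_S=\sum_eD_e\big(h(S\cup e)-h(S)\big),$$

where $e$ runs over the edges that are disjoint from $S$ and adjacent to it. For neighbours $x,y$, set

$$\psi_{xy}=-\frac3{14}\sum_z\mathbb 1\{\xi(z)=-1\}-\sum_{z,z'}\omega(x,y,z,z')D_{zz'},$$

where the sums run over the self-avoiding paths $(x,y,z)$ and $(x,y,z,z')$.

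Let $\xi^y$ be $\xi$ with $+1$ placed at $y$. If $\{x,y\}$ is a cluster, then

$$4(\psi_{xy}+\psi_{yx})=\gamma_{\{x,y\}}(\xi)+\gamma_{\{x\}}(\xi^y)+\gamma_{\{y\}}(\xi^x).\tag{3.3}$$

Indeed, a path $(x,y,z)$ enters $\gamma_{\{x\}}(\xi^y)$ with weight $-6/7$. A path $(x,y,z,z')$ enters $\gamma_{\{y\}}(\xi^x)$ with weight $-6/7$. It also enters $\gamma_{\{x,y\}}$, with weight $-6/35$ or, if it closes a square, with half of $-20/21$, since each square is counted twice. Finally, $\frac67+\frac6{35}=4\cdot\frac9{35}$ and $\frac67+\frac{10}{21}=4\cdot\frac13$.

Let $\Phi_x$ be the image of the coordinate $\xi(x)$ under $\Pi$. Put $\Psi_x=\gamma_{\{x\}}$ if $\{x\}$ is a cluster, $\Psi_x=\psi_{xy}$ if $\{x,y\}$ is a cluster, and $\Psi_x=0$ otherwise. Define

$$Z_x=\Phi_x+r\Psi_x,\qquad g_x=\sum_{y\sim x}D_{xy}\big(\beta/2+\psi_{xy}\big).$$

Note that $Z_x=\xi(x)$ at occupied sites.

**Lemma 3.3.** Let $r\le\kappa\le1$ and let $w\ge0$ be summable. Suppose that $|\varphi(x)|\le w(x)$, and that $|\varphi(y)-\varphi(x)|\le\kappa w(x)$ whenever $|y-x|_1\le10$. Then

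$$\Big|\mathcal L\langle Z,\varphi\rangle-\tfrac12\langle\xi,\Delta\varphi\rangle-r\langle\Pi g,\varphi\rangle\Big|\le C\big\langle w,\ r^2v_0+\kappa v_1+v_2+r^{-1}v_3\big\rangle.$$

*Proof.* Write $\approx$ for equality up to the stated error. We already know that $r^{-1}\mathcal A\langle\Phi,\varphi\rangle\approx0$. All remaining terms are sums of bounded local terms, so we may discard those located where $v_2\ge1$. Elsewhere, the nearby vacancies form at most one site or one edge. In a term involving a vacancy, we may replace $p$ by $1$ and treat $\varphi$ as locally constant. Put $\Gamma=\sum_{|S|\le2}\varphi(S)\gamma_S$, where $\varphi(S)$ is the value at one site of the cluster $S$.

A reaction on $e=\{x,y\}$ removes two opposite spins. This changes $\langle\Phi,\varphi\rangle$ by $-\frac12(\varphi(x)-\varphi(y))(\xi(x)-\xi(y))$. Summing this expression over all edges gives $\frac12\langle\xi,\Delta\varphi\rangle$, and the edges with a vacant endpoint contribute only to the error.

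If $e$ is adjacent to no vacancy, the new cluster adds $\frac{p-1}{p+1}(\varphi(x)+\varphi(y))$. If $e$ is adjacent to a cluster $S$, it adds $\varphi(S)(h(S\cup e)-h(S))$, up to the error. Therefore

$$\mathcal R\langle\Phi,\varphi\rangle\approx\tfrac12\langle\xi,\Delta\varphi\rangle+\frac{\beta r}2\sum_x\varphi(x)\sum_{y\sim x}D_{xy}+\Gamma.$$

Under $\mathcal A$ with $p=1$, a single vacancy is filled at rate $1$. A vacant edge is destroyed at rate $4$, and it turns into each of its two single vacancies at rate $1$. By (3.3), $\mathcal A\langle\Psi,\varphi\rangle\approx-\Gamma$.

Finally, where $v_1(x)=0$ we have $\mathcal R\Psi_x=\sum_{y\sim x}D_{xy}\psi_{xy}$ and $\Pi g_x=g_x$. Adding these contributions proves the lemma. ∎

## 4 Interlude: the reaction term

Throughout this section $d\ge3$. We first average $g$ under the voter dynamics, and then study the resulting equation.

### 4.1 Coalescing walks

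**Lemma 4.1.** For all saturated $\eta$ and $t\ge2$, we have $|e^{t\mathcal G}g_x(\eta)-F(P_t\eta(x))|\le Ct^{-1/4}$.

*Proof.* The function $g_x$ is a linear combination of functions $\chi_A$ with $A$ near $x$. Two walks meet after time $\sqrt t$ with probability $O(t^{-1/4})$, so we may continue the walks of $A_{\sqrt t}$ independently. Moreover,

$$\|P_{t-\sqrt t}(y,\cdot)-P_t(x,\cdot)\|_1\le C(1+|y-x|)/\sqrt t.$$

Hence $\mathbb E\chi_{A_t}=\mathbb E\big[(P_t\chi(x))^{\lim_s|A_s|}\big]+O(t^{-1/4})$. The main term is the mean of $\chi_A$ under the voter equilibrium $\mu_m$ with $m=P_t\eta(x)$. Under $\mu_m$, the classes of sites whose walks coalesce receive independent spins of mean $m$.

It remains to compute $\mu_m(g_0)$. For a path $(x,y,z,z')$,

$$\mu_m(D_{xy})=\tfrac12(1-\pi)(1-m^2),$$

$$\mu_m\big(D_{xy}\mathbb 1\{\xi(z)=-1\}\big)=\tfrac14(1-m^2)\big(1-\pi-K(x,y,z)\,m\big).$$

The mean $\mu_m(D_{xy}D_{zz'})$ is an even quartic polynomial that vanishes at $\pm1$ and has leading coefficient $K(x,y,z,z')/4$. It therefore equals $\frac14K(x,y,z,z')(1-m^2)^2$ plus a constant multiple of $1-m^2$. Collecting the multiples of $1-m^2$ defines $\beta_0$ and gives $\mu_m(g_0)=F(m)$. ∎

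The reactive phase depends on the following inequality. We use the classical values $\pi=0.3405\ldots$ for $d=3$ and $\pi=0.193\ldots$ for $d=4$; see [Mon56].

**Lemma 4.2.** For every $d\ge3$, we have $4c_4>5c_3$.

*Proof.* Put $k=2d$, and let $\bar K_j$ be the average of $K$ over $\mathcal P_j$. Since $\omega\ge9/35$ and $|\mathcal P_4|=(k-1)|\mathcal P_3|$, it suffices to prove that

$$(k-1)\bar K_4>\tfrac{25}{24}\bar K_3.\tag{4.1}$$

Let $H(z)$ be the probability that a walk from $z$ hits the origin. It is harmonic off the origin, equals $\pi$ at its neighbours, and is at most $\pi$ for $z\neq0$. For a configuration $A$ of walkers, let $s(A)$ be the sum of $H(x-y)$ over all pairs of walkers.

*Lower bound for four walkers.* Suppose that $A$ has $j$ adjacent pairs. Of the $4k$ possible moves, $2j$ cause a collision. The increments of $s$ over all moves sum to zero. The two colliding moves of an adjacent pair have total increment $2(1-\pi)$, because the terms involving the other walkers cancel. The other moves thus have mean increment $-(1-\pi)y$, where $y=j/(2k-j)$.

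Let $\vartheta=(2k-1)\log\frac{2k}{2k-1}<1$. Put $J=\exp(-\vartheta s/(1-\pi))$ before the first collision, and $J=0$ from then on. By Jensen's inequality, one move multiplies the expectation of $J$ by at least $e^{\vartheta y}/(1+y)$. This factor is at least $1$, since $y=0$ or $y\ge1/(2k-1)$. So $J$ is a submartingale bounded by $1$, and

$$K(A)\ge\frac{e^{\vartheta y}}{1+y}\exp\Big(-\frac{\vartheta s(A)}{1-\pi}\Big).\tag{4.2}$$

For $d\ge4$, projecting onto four coordinates gives $\pi<1/5$. Then $\bar K_4\ge e^{-3/2}$, and (4.1) follows from $7e^{-3/2}>25/24$.

Now let $d=3$. Let $\pi_i$ be the mean of $H$ at the end of a uniformly chosen self-avoiding path with $i$ steps. Harmonicity gives $6\pi=1+5\pi_2$ and $6\pi_2=\pi+5\pi_3$. The mean of $s/(1-\pi)$ over $\mathcal P_4$ is therefore

$$\frac{3\pi+2\pi_2+\pi_3}{1-\pi}=\frac{166\pi-16}{25(1-\pi)}<2.465.$$

A path has $y\ge1/3$, a range in which the first factor in (4.2) is increasing. Also $\vartheta<0.958$. Jensen's inequality now gives

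$$\bar K_4\ge\tfrac34\exp\big(-0.958\,(2.465-\tfrac13)\big)>0.097.$$

*Upper bound for three walkers.* The process $s$, stopped at the first collision, is a bounded martingale. It tends to zero if there is no collision, and it is at most $1+2\pi$ at a collision. With probability $1/9$, the first move takes the middle walker onto an end. The value of $s$ then has mean $1+2\pi_2$ over $\mathcal P_3$. Hence

$$2\pi+\pi_2\le(1-\bar K_3)(1+2\pi)-\tfrac29(\pi-\pi_2),\qquad\text{so}\qquad\bar K_3\le\frac{52(1-\pi)}{45(1+2\pi)}<0.454.$$

Since $5\cdot0.097>\frac{25}{24}\cdot0.454$, inequality (4.1) holds. ∎

### 4.2 The limiting equation

Let $U(m)=\int_0^mF$ for $m\in[-1,1]$.

**Lemma 4.3.** There is $b_2>b_1:=c_3$ such that, for $b\notin\{b_1,b_2\}$, the function $U$ has a unique maximiser $m_*$. It equals $-1$ if $b<b_1$ and $+1$ if $b>b_2$, and in these cases $F'(m_*)<0$. For $b_1<b<b_2$, it lies in $(-1,0)$ and is given by (2.3).

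*Proof.* The coefficient of $b$ in $U$ is strictly increasing in $m$. Thus every maximiser for a given $b$ is at most every maximiser for a larger $b$.

At $b=c_3$, we have $F(m)=(1-m^2)(1+m)(c_3-c_4(1-m))$, so $U$ first decreases and then increases. By Lemma 4.2,

$$U(1)-U(-1)=\tfrac43c_3-\tfrac{16}{15}c_4<0.$$

Hence $-1$ is the only maximiser for $b\le c_3$. The values of $b$ for which $+1$ is a maximiser form a closed half-line $[b_2,\infty)$, with $b_2>c_3$.

For $c_3<b<b_2$, neither endpoint is a maximiser. The maximiser is then the smaller root of the quadratic factor $b+c_3m-c_4(1-m^2)$. Finally, $F'(-1)=2(b-c_3)$ and $F'(1)=-2(b+c_3)$. ∎

We let $\beta_1,\beta_2$ correspond to $b_1,b_2$. The next statement is a spreading result of the classical type [AW78].

**Lemma 4.4.** Let $b\notin\{b_1,b_2\}$. For small $\delta>0$ there is $L_0$ such that the following holds. The $[-1,1]$-valued solutions of (2.2) with $|u_0-m_*|\le2\delta$ on $[-L_0,L_0]^d$ converge to $m_*$, locally uniformly in space and uniformly in $u_0$.

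*Proof.* We prove the lower bound, assuming $m_*>-1$; the upper bound is symmetric. Choose $\delta$ so that $F>0$ on $[m_*-2\delta,m_*)$.

On a ball of radius $\rho$, minimise $\int\big(\frac14|\nabla\phi|^2+U(m_*)-U(\phi)\big)$ over $[-1,m_*]$-valued functions with boundary value $-1$. Since $F(-1)=F(m_*)=0$, a minimiser is a stationary solution in the ball. The strong maximum principle gives $\phi<m_*$. The minimum is $O(\rho^{d-1})$, so $\max\phi>m_*-\delta$ for large $\rho$.

Extended by $-1$, the function $\phi$ is a subsolution. The solution started from it increases to a stationary solution $\phi_\infty$ with $-1<\phi_\infty\le m_*$. By the strong maximum principle, no translate of $\phi$ can touch $\phi_\infty$ from below. Sliding $\phi$ therefore gives $\phi_\infty\ge\max\phi$ everywhere. Comparison with $\dot m=F(m)$ then gives $\phi_\infty=m_*$.

Finally, consider the solution that starts from $m_*-2\delta$ on $[-L_0,L_0]^d$ and from $-1$ elsewhere. As $L_0\to\infty$, it converges locally to a solution of $\dot m=F(m)$ that tends to $m_*$. For large $L_0$ it therefore exceeds $\phi$ at some time. The comparison principle concludes the proof. ∎

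## 5 The coverage process

We now combine the two preceding sections.

*Proof of Theorem 1.* Shift time so that the process starts from the given configuration $\zeta$ at time $-\sqrt r$. Put $\tau=r^{-1/2}$ and $m_t=P_\tau\xi_t$. Call a random quantity *negligible* if, for every $q$, its $L^q$-norm is at most $C_qr^{1/8}$, uniformly in space, in $t\le T/r$ and in $\zeta$. Until the last step, $F$ is taken at the current value of $\beta$.

*Step 1: vacancies.* Call $y$ *exposed* at time $s\ge0$ unless $[s-\sqrt r,s]$ contains a CO mark at $y$ that is followed, up to time $s$, by no reaction mark on an edge at $y$. Vacant sites are exposed. Exposure has probability $O(r)$, and it is independent for pairwise non-adjacent sites.

Define $\hat v_n\ge v_n$ by using exposed sites in place of vacant ones. Then $\mathbb E\hat v_n\le Cr^n$. Each reaction mark causes exposure only until the next CO mark. Hence the variables $r^{-1}\int_j^{j+1}\hat v_n(y,s)\,ds$ have bounded moments of all orders. They also have a bounded range of dependence in $(y,j)$.

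For any family $(Y_i)$ with these two properties, splitting into independent subfamilies and applying the Marcinkiewicz–Zygmund inequality gives

$$\Big\|\sum_ia_i(Y_i-\mathbb EY_i)\Big\|_q\le C_q\Big(\sum_ia_i^2\Big)^{1/2}.\tag{5.1}$$

In particular, $P_{t'}v_1(x,\xi_s)$ is negligible for $t'\ge\tau/2$.

*Step 2: the integral equation.* Fix $(t,x)$. Put $\bar s=t+\tau-s$ and $\varphi_s=P_{\bar s}(x,\cdot)$. By the standard heat kernel bounds, Lemma 3.3 applies with $\kappa=\tau^{-1/2}$ and

$$w_s(y)=C\bar s^{-d/2}e^{-|y-x|/\sqrt{\bar s}}.$$

Since $d\ge3$,

$$\sum_{j,y}\ \sup_{s\in[j,j+1]\cap[0,t]}w_s(y)^2\le C\tau^{-1/2}.\tag{5.2}$$

Apply Dynkin's formula to $\langle Z(\xi_s),\varphi_s\rangle$. The time derivative cancels the Laplacian, up to $C\kappa\langle w_s,v_1\rangle$. With $\hat v_n$ in place of $v_n$, the integrated error has mean $O(\kappa)$. It is negligible by (5.1) and (5.2).

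In a unit time interval, a site changes at most once plus twice the number of reaction marks on its edges. The Burkholder–Davis–Gundy inequality and (5.2) therefore show that the martingale is negligible. Thus, up to a negligible term,

$$m_t(x)=P_tm_0(x)+r\int_0^t\langle\Pi g(\xi_s),\varphi_s\rangle\,ds.$$

*Step 3: replacement.* The times $s\le\tau$ contribute $O(r\tau)$. For $s>\tau$, replace $\Pi g(\xi_s)$ by its conditional expectation given the past up to time $s-\tau$. Cut the resulting difference into time intervals of length $\tau$. The even and the odd intervals each give a sum of $O(1/r\tau)$ martingale differences bounded by $Cr\tau$. The difference is therefore negligible.

By (3.2), Lemmas 3.1 and 4.1, and Step 1, the conditional expectation at $y$ equals $F(m_{s-\tau}(y))$ up to a negligible term. Consequently

$$m_t(x)-P_tm_0(x)-r\int_0^tP_{t-s}F(m_s)(x)\,ds$$

is negligible. Gronwall's lemma, applied to the supremum over $x$ of the $L^q$-norm, shows that $m_t$ differs negligibly from the solution of the lattice equation

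$$\partial_tu=\tfrac12\Delta u+rF(u)\tag{5.3}$$

started from $m_0$.

*Step 4: passage to the limit.* An initially occupied site can change before time zero only through a reaction mark. By (5.1), $m_0$ therefore lies between $P_\tau\underline\zeta$ and $P_\tau\overline\zeta$, up to negligible terms. By comparison and Gronwall's lemma, $m_t$ lies in the same sense between the solutions of (5.3) with these initial data.

By the local central limit theorem, at each positive macroscopic time the lattice kernel converges in $L^1$ to the Gaussian kernel. Duhamel's formula and Gronwall's lemma then show that, at the final time, these deterministic solutions are within $o(1)$ of $\underline u_T$ and $\overline u_T$, uniformly in space and in $\zeta$. Also $\int_Q(m_t-\xi_t)=o(1)$ deterministically, and the fraction of vacant sites in $Q$ is negligible. Markov's inequality with large $q$ completes the proof. ∎

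We record the consequence used below. Take integers $L$ and $1/\ell$. Divide macroscopic space into *blocks* $2Lz+[-L,L)^d$, and divide each block into cubes of side $\ell$. A block is *good* if, on each of its cubes, the averages of $\underline\xi$ and $\overline\xi$ are within $\delta$ of $m_*$.

**Lemma 5.1.** Let $b\notin\{b_1,b_2\}$. Choose in turn $\delta$ small, $\ell$ small, $L$ large and $T$ large. If a block is good at time zero, then w.o.p. this block and all blocks touching it are good at macroscopic time $T$.

*Proof.* Choose $t_1>0$ with $t_1\|F\|_\infty\le\delta/3$. Up to time $t_1$, solutions of (2.2) stay within $\delta/3$ of the heat flow. For small $\ell$, replacing the initial data by its cube averages changes the heat flow at time $t_1$ by at most $\delta/3$. For large $L$, both $\underline u_{t_1}$ and $\overline u_{t_1}$ are thus within $2\delta$ of $m_*$ on the middle half of the block. Apply Lemma 4.4 and Theorem 1. ∎

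## 6 The reactive phase

We show that good blocks appear and then persist. The range of dependence between blocks grows polynomially in $1/r$, and the superpolynomial bound in Lemma 5.1 compensates for this.

**Lemma 6.1.** Let $B$ be a finite box and $t>0$. If $B$ initially contains both species, any given saturated pattern on $B$ is seen at time $t$ with probability at least $c(B,t,p,r)>0$. The same holds for the constant pattern $+1$ if $B$ contains a $+1$ or a vacancy, and for the constant pattern $-1$ if $B$ contains a $-1$ or a vacant edge.

*Proof.* We prescribe finitely many marks in a larger box and forbid all other marks that touch it. First fill its vacancies with CO, having placed oxygen on the vacant edge if needed. A reaction followed by adsorption can then copy the state of any site to a neighbour. Such moves produce the constant patterns.

If both species are present, these moves can reduce the oxygen to one atom, move this atom along a path of CO sites, and leave copies behind. Any pattern on $B$ can thus be written site by site, in lexicographic order. ∎

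**Lemma 6.2.** Let $R=\lceil r^{-3}\rceil$. If block $0$ is good at time zero, it is good at macroscopic time $2nRT$ with probability $1-o(1)$, uniformly in $n$.

*Proof.* Consider the blocks $z\in\mathbb Z$ along the first axis, and time steps of macroscopic length $T$. We say that an *error* occurs at $(z,l)$ if block $z$ is good after $l$ steps and one of the following happens in the next step.

- A chain of edge marks reaches one of the blocks $z-1,z,z+1$ from lattice distance $r^{-3}$.
- The process run with only the marks within that distance fails to make these three blocks good.

By (2.1) and Lemma 5.1, the conditional probability of an error given the past is at most some $\epsilon$ that is $O(r^N)$ for every $N$. Errors in the same step that are at least $R$ blocks apart are conditionally independent.

Call $(i,j)\in\{0,\dots,n\}^2$ *closed* if there is an error at some $(z,l)$ with $|z-R(i-j)|\le R$ and $R(i+j)\le l<R(i+j+1)$. Among any $N$ points, we can keep at least half so that those with equal $i+j$ differ by at least $4$ in $i-j$. Hence $N$ given points are all closed with probability at most $(3R^2\epsilon)^{N/2}$.

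Declare $(0,0)$ *reached*. If $(i,j)$ is reached and not closed, declare $(i+1,j)$ and $(i,j+1)$ reached. If $(i,j)$ is reached, then block $R(i-j)$ is good after $R(i+j)$ steps.

Suppose that $(n,n)$ is not reached, and draw a unit square around each point. There is a contour from the left or top side of the large square to its bottom or right side, with reached squares on its right and unreached squares on its left. Let $N$ be its length. At least half of its steps go east or south, and each of these borders a closed square. So it determines at least $N/4$ closed points. It starts within distance $N+1$ of $(0,0)$ or $(n,n)$. The probability that such a contour exists is therefore at most

$$\sum_{N\ge1}CN4^N(3R^2\epsilon)^{N/8}=o(1).\qquad∎$$

*Proof of Theorem 2, part 2.* Define good blocks with a tolerance smaller than $1-|m_*|$, so that every good block contains both species. Start from a saturated periodic configuration in which every lattice translate of block $0$ is good.

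Fix a small $r$. By Lemma 6.2, each translate contains both species with probability bounded below, uniformly in space and time. Between the times covered by the lemma, it suffices to ask that no mark touches the block. Since the process is Feller, any limit of space-time averages of its law is stationary and translation invariant. It gives positive probability to both species being present.

By translation invariance, this law charges the set of configurations with infinitely many sites of each species. This set is absorbing, since infinitely many of these sites see no reaction mark in a finite time. Conditioning on it gives a reactive law.

Now let $\nu$ be any reactive law, and observe the stationary process at the macroscopic times $2nRT$. By Poincaré recurrence, almost surely some finite box contains both species infinitely often. By Lemma 6.1 and the conditional Borel–Cantelli lemma, block $0$ is almost surely good at one of these times. The strong Markov property and Lemma 6.2 then give $\nu(\text{block }0\text{ is good})=1-o(1)$. The tolerance can be taken arbitrarily small, so (2.3) follows when $\nu$ is translation invariant. ∎

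## 7 Poisoning

We treat large $|\beta|$ first, then bounded $\beta$ for $d\ge3$, and finally the plane. We use twice the following zero–one law. If the process from the empty lattice converges to a poisoned state, the limit is a translation-invariant function of the marks, and so it is deterministic.

### 7.1 Away from balance

**Lemma 7.1.** In every dimension there is $B$ such that poisoning occurs whenever $p\in[1/2,2]$ and $|p-1|\ge Br$. The limit from the empty lattice has sign $\sigma=\operatorname{sign}(p-1)$.

*Proof.* Let $w(x)=e^{-r|x|}$. A reaction with no adjacent vacancy increases $\sigma\langle\Phi,w\rangle$ by at least $(cB-C)r$ times the local value of $w$. Hence

$$\sigma\mathcal L\langle\Phi,w\rangle\ge(cB-C)r\langle w,v_0\rangle-C\langle w,v_1+r^{-1}v_3\rangle,$$

with constants independent of $B$. For large $B$, Lemma 3.1 gives

$$\sigma\mathbb E\langle\Phi(\xi_t),w\rangle\ge\sigma\langle\Phi(\xi_0),w\rangle-C\langle w,v_1(\xi_0)\rangle+r\,\mathbb E\int_0^t\langle w,v_0(\xi_s)\rangle\,ds.$$

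The left side is bounded, so each edge reacts only finitely often. The process thus converges to a configuration with no vacancy and no discordant edge, which is a poisoned state.

If $\xi_0=\sigma$ on a large box, the same inequality shows that the limit has sign $\sigma$ with positive probability. The empty lattice reaches such a state with positive probability, and the zero–one law applies. ∎

### 7.2 Near balance

Let $d\ge3$ and $b\notin[b_1,b_2]$. Then $m_*=\sigma\in\{\pm1\}$ and $F'(\sigma)<0$. We use this sign in the definition of $\chi$. For a site $x_0$, put

$$w(x)=\exp\Big(-\theta\sqrt{1+r|x-x_0|^2}\Big),\qquad M=\langle w,\chi\rangle,\qquad V=\langle w,v_1\rangle.$$

**Lemma 7.2.** Choose $\theta,a,\delta$ small and then $\ell$ small. There are $C_0,c>0$ such that, for small $r$, the quantity $W=M+C_0V$ satisfies

$$\mathbb EW_{a/r}\le(1-c)W_0+e^{-c/r}$$

whenever all blocks within macroscopic distance $2/r$ of $x_0$ are good at time zero.

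*Proof.* The quantities $V$, $\langle w,v_0\rangle$ and $|\langle w,\Pi g\rangle|$ are at most $CM$. Moreover,

$$|2M-\langle w,1-\sigma Z\rangle|\le CV,\qquad|\langle\xi,\Delta w\rangle|=|\langle\xi-\sigma,\Delta w\rangle|\le C\theta rM.$$

Let $\bar M=\sup_{t\le a/r}\mathbb EM_t$. Lemma 3.1 and Lemma 3.3, with $\kappa=\sqrt r$, give for $t\le a/r$

$$2\mathbb EM_t=2M_0-\sigma r\int_0^t\mathbb E\langle w,\Pi g(\xi_s)\rangle\,ds+O\big(V_0+(\theta a+\sqrt r)\bar M\big).\tag{7.1}$$

For small $a$ this implies $\bar M\le CM_0$. Lemma 3.1 then gives $\mathbb EV_{a/r}\le CrM_0$.

On saturated configurations, write $-\sigma g_0=\sum_{A\ne\emptyset}\alpha_A\chi_A$. Differentiating $\mu_m(g_0)=F(m)$ at $m=\sigma$ gives

$$\sum_A\alpha_A\,\mathbb P\big(\lim_s|A_s|=1\big)=2F'(\sigma).$$

Let $a^2/r\le s\le a/r$. By (3.2) and Lemma 3.1, we may replace $\mathbb E\,\Pi\chi_{x+A}(\xi_s)$ by $\mathbb E\chi_{x+A_s}(\xi_0)$. After summation against $w$, the cost is $O(V_0+aM_0)$.

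Over the displacement of a walk in this time, $w$ has mean relative change $O(\theta)$. The event $|A_s|=1$ therefore contributes $\big(\mathbb P(|A_s|=1)+O(\theta)\big)M_0$.

Walks that have not met are independent walks. The event $|A_s|\ge2$ therefore contributes at most

$$\sum_xw(x)\sum_{y\ne y'\in A}P_s\chi(x+y)\,P_s\chi(x+y').$$

For small $\ell$, goodness gives $P_s\chi\le\delta$ within macroscopic distance $1/r$ of $x_0$. So this sum is at most $C\delta M_0+e^{-c/r}$.

The times $s<a^2/r$ contribute $O(a^2M_0)$ to (7.1). Altogether,

$$\mathbb EM_{a/r}\le\big(1+aF'(\sigma)+Ca(\theta+\delta+a)+o(1)\big)M_0+C_1V_0+e^{-c/r}.$$

The claim follows with $C_0=2C_1$. ∎

Partition $\mathbb Z^d$ into cubic *cells* of side $\lceil1/r\rceil$. A cell is *clean* if $\xi=\sigma$ on it, and *dirty* otherwise. Take $T$ in Lemma 5.1 to be a multiple of $a$, and put $t_*=2\lceil r^{-2}\rceil T/r$.

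**Lemma 7.3.** If a cell is clean at time zero, then w.o.p. this cell and its neighbours are clean at time $t_*$.

*Proof.* The macroscopic size of a cell tends to infinity. By Theorem 1, its central block is w.o.p. good at each of the macroscopic times $0,a,\dots,T-a$. Apply Lemma 5.1 repeatedly from each of these times, and take a union bound over polynomially many events. Then w.o.p. all blocks within macroscopic distance $3/r$ are good at all multiples of $a/r$ in $[t_*/2,t_*]$.

Let $x_0$ be a site in the cell or in a neighbouring cell. Iterate Lemma 7.2 over this time interval, killing the process when its hypothesis fails. Since $W\le Cr^{-d/2}$ always, the expected final value of $W$ for the killed process is $O(r^N)$ for every $N$. Thus $\xi_{t_*}(x_0)=\sigma$ w.o.p. A union bound over $x_0$ concludes the proof. ∎

*Proof of Theorem 2, parts 1 and 3.* By Lemma 7.1, it remains to treat bounded $\beta$. Index the cells by $z\in\mathbb Z^d$ and put $\varrho(z)=(1+|z|_1)^{-d-1}$. Let $Y_n$ be the total weight of the dirty cells at time $nt_*$. Let $Y_n'$ be the weight of the dirty cells that have a clean neighbour.

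By Lemma 7.3, the conditional expected weight cleaned in the next step is at least $(1-o(1))Y_n'$. A clean cell whose nearest dirty cell is at distance $j$ becomes dirty with probability at most $\epsilon_j$. Here $\sup_j\epsilon_j=O(r^N)$ for every $N$ by Lemma 7.3, and $\epsilon_j\le e^{-j}$ for $j\ge r^{-5}$ by (2.1).

The nearest dirty cell has a clean neighbour. The conditional expected weight that becomes dirty is therefore at most

$$CY_n'\sum_{j\ge1}j^{2d}\epsilon_j=o(1)Y_n'.$$

For small $r$, the sequence $Y_n$ is thus a bounded supermartingale with $\sum_n\mathbb EY'_n<\infty$. It converges almost surely, and its limit is $0$ or $\sum_z\varrho(z)$.

In the first case, every finite box eventually equals $\sigma$ at the times $nt_*$. In the second, cell $0$ is clean at only finitely many of these times, and we apply Lemma 6.1 and the conditional Borel–Cantelli lemma. If $\sigma=+1$, every finite box eventually contains only oxygen. If $\sigma=-1$, every finite box eventually contains neither oxygen nor a vacant edge. Its remaining vacancies can then only be filled by CO.

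In each case, (2.1) shows that $\xi_t$ converges in probability to the corresponding poisoned state. From the empty lattice we have $\mathbb EY_1<\sum_z\varrho(z)$. So the limit has sign $\sigma$ with positive probability, and hence almost surely. ∎

### 7.3 The plane

We use two facts about simple random walk on $\mathbb Z^2$.

- A non-negative function that vanishes at the origin and is harmonic elsewhere is a multiple of the potential kernel, which grows logarithmically [Spi76, §§12 and 31].
- Three independent walks from fixed distinct sites avoid each other up to time $t$ with probability $O((\log t)^{-3})$ [CMP10, Proposition 1.3].

*Proof of Theorem 3.* Suppose that poisoning fails along a sequence $r\to0$. By Lemma 7.1, we may assume that $\beta$ converges. It suffices to show that only one limit is possible.

Put $w(x)=e^{-r^2|x|}$ and $D_x=\sum_{y\sim x}D_{xy}$. As in Lemma 7.1, the failure of poisoning implies that, from some initial configuration,

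$$I_t=\mathbb E\int_0^t\langle w,D(\xi_s)\rangle\,ds\to\infty.$$

Let $f$ be a local function that vanishes on both poisoned states, and let $f_x$ be its translates. Then $|f|$ is bounded by a finite sum of translates of $v_0+v_1$. Along a subsequence $t\to\infty$, we can therefore define

$$\Lambda_r(f)=\lim I_t^{-1}\,\mathbb E\int_0^t\sum_xw(x)f_x(\xi_s)\,ds.$$

Lemma 3.1 gives $\Lambda_r(v_n)=O(r^n)$. Dynkin's formula gives $\Lambda_r(\mathcal Lf)=0$ for every local $f$. Summation by parts gives $|\langle\xi,\Delta w\rangle|\le Cr^2\langle w,v_0+v_1\rangle$. Lemma 3.3 with $\kappa=r$ thus yields $\Lambda_r(\Pi g_0)=O(r)$.

Take a subsequential limit of $f\mapsto\Lambda_r(\Pi f)$ as $r\to0$, and average it with its image under $x\mapsto-x$. We obtain a positive, translation-invariant linear functional $\Lambda$. By (3.1), it satisfies

$$\Lambda(\mathcal G\chi_A)=0,\qquad\Lambda(D_0)=1,\qquad\Lambda(g_0)=0.\tag{7.2}$$

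We claim that positivity, symmetry and the first two identities determine $\Lambda$. Symmetry gives $\Lambda(\chi(x)-\chi(y))=0$. Hence $\phi(A)=\Lambda(\chi(x)-\chi_A)$ does not depend on the choice of $x\in A$, and $\phi$ determines $\Lambda$. It is non-negative, vanishes on singletons and is harmonic for the coalescing walks.

On pairs, $\phi$ is therefore a multiple of the potential kernel, and $\Lambda(D_0)=1$ fixes the multiple. In general, $\phi(A)\le\sum_{x,y\in A}\phi(\{x,y\})$. The three-walk estimate then gives

$$\phi(A)=\mathbb E\phi(A_t)=\lim_{t\to\infty}\mathbb E\big[\phi(A_t);\,|A_t|=2\big],$$

which proves the claim. The last identity in (7.2) now forces

$$\beta=\beta_*:=-2\Lambda\Big(\sum_{y\sim0}D_{0y}\psi_{0y}\Big).\qquad∎$$
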